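\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}{\Gamma}
\newcommand{\Wfc}{W^{FC}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}

\begin{document}

\title{Growth rates of fully commutative elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coxeter groups, fully commutative elements, growth rates, Perron numbers, heaps, Temperley--Lieb algebra}

\begin{abstract}
Nadeau proved that the number $f_l$ of fully commutative elements of length $l$ in an irreducible Coxeter group is either ultimately periodic or of exponential growth. We show that in the second case $f_l\sim\kappa\,\omega^l$ with $\omega$ a Perron number, with exactly one exception, the group $[3,5,3]$.

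We then answer his question whether the rates $\omega>1$ are bounded away from $1$: they are not. Outside twelve explicit families the optimal lower bound is $1.0266\ldots$, and along each of these families $\omega$ tends to $1$. For every $n\geq38$ we find the unique irreducible group of rank $n$ with the least rate $\omega>1$; it satisfies $\log\omega\sim(\log n)/(4n)$.
\end{abstract}

\maketitle

\section{Introduction and Results}

Let $(W,S)$ be a Coxeter system of finite rank $n$, with Coxeter graph $\G$. An element of $W$ is \emph{fully commutative} (FC) when its reduced words form a single commutation class. Write $f_l$ for the number of FC elements of length $l$, and $\Wfc(q)=\sum_l f_lq^l$. Factors of FC words are FC, so $f_{k+l}\le f_kf_l$. By Fekete's lemma the \emph{growth rate}
\[\omega=\omega(W)=\lim_l f_l^{1/l}\]
exists, and $f_l\geq\omega^l$ for all $l$.

Stembridge \cite{St} found the irreducible groups with finitely many FC elements: they have type $A_n$, $B_n$, $D_n$, $E_n$, $F_n$, $H_n$ or $I_2(m)$, in any rank. The affine groups were enumerated in \cite{HJ,BJN,BBJN}, and there $f_l$ is ultimately periodic. The general case is due to Nadeau. We write $[m_1,\dots,m_k]$ for the path with successive labels $m_i$, and $T_{a,b,c}$ for the simply laced tree made of three arms of $a-1$, $b-1$ and $c-1$ vertices around a center.

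\begin{theorem*}[Nadeau \cite{Na}]
The series $\Wfc(q)$ is rational. If $W$ is irreducible, then $(f_l)$ is ultimately periodic when $W$ is in Stembridge's list, is affine, or has type $[3,7]$ or $[3,3,4,3,3]$. In all other cases $\omega>1$.
\end{theorem*}

We call the periodic groups of this theorem \emph{Nadeau's list}. P\'etr\'eolle \cite{Pe} later proved rationality for cyclically FC elements. In the exponential case the theorem leaves room for polynomial factors and for oscillations in $f_l$. Our first result settles both points. Recall that a \emph{Perron number} is a real algebraic integer which is strictly larger than the moduli of its other conjugates.

\begin{theorem}[Asymptotics]\label{th:asymp}
Let $W$ be irreducible with $\omega>1$. If $W$ is not of type $[3,5,3]$, then $\omega$ is a Perron number, and there are $\kappa\geq1$ and $0<\theta<\omega$ such that
\[f_l=\kappa\,\omega^l+O(\theta^l).\]
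In type $[3,5,3]$ one has $\omega^6=\omega^2+1$, the number $\omega$ is not Perron, and $f_l=(\kappa+(-1)^l\kappa')\,\omega^l+O(\theta^l)$ with $\kappa>|\kappa'|>0$.
\end{theorem}

Thus $f_l/\omega^l$ is bounded in every irreducible group with infinitely many FC elements, and Nadeau's periodicity is the case $\omega=1$.

For the growth of the whole group, the Perron property is the subject of a conjecture of Kellerhals and Perren \cite{KP}. Kolpakov and Talambutsa proved it for right-angled groups \cite{KT1} and for $\infty$-spanned groups \cite{KT2}. In a right-angled group every element is FC, so Theorem~\ref{th:asymp} extends the result of \cite{KT1} on spherical growth. Like them, we apply Perron--Frobenius theory to an automaton of normal forms. They show that their automaton is strongly connected. We show instead that a long periodic FC word can be continued by its own mirror image, and deduce that no path joins two dominant components.

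\medskip
Our second result concerns small values of $\omega$. Terragni \cite{Te} showed that an exponentially growing Coxeter group has growth rate at least $1.13$. Nadeau asked whether there is such a gap above $1$ for FC elements \cite[\S5]{Na}. To state the answer, call an edge \emph{simple} if its label is $3$, and define five \emph{ends} that can be attached to a vertex $c$:
\begin{itemize}
\item[$B$:] a vertex $u$ with $m_{cu}=4$;
\item[$H$:] a vertex $u$ with $m_{cu}=5$;
\item[$D$:] two vertices $u,v$ joined to $c$ by simple edges;
\item[$F,E$:] the end $B$, respectively $D$, with a further vertex $u'$ joined to $u$ by a simple edge.
\end{itemize}
Take a path $x_1,\dots,x_j$ with simple edges, $j\geq2$, and attach one end at $x_1$ and one at $x_j$. The pairs $BB$, $BD$, $DD$ give affine graphs. We call the graphs given by the other twelve pairs \emph{dumbbells}, and index them by their rank. For instance $BH_n=[4,3,\dots,3,5]$.

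Let $\tau=1.02668\ldots$ be defined by $\tau^{-18}+\tau^{-37}=1$. Put $\Delta_k=k(k+1)/2$, and for $n\geq4$ let $1/\beta_n$ be the root in $(0,1)$ of $G_n(q)=1$, where
\begin{equation}\label{eq:G}
G_n(q)=q^{2n-2}+q^{2n-3}\Bigl(\sum_{k=3}^{n-1}q^{\Delta_k}+\frac{q^{\Delta_n}}{1-q^n}\Bigr)+q^{4n-4}\sum_{k=1}^{n-3}q^{\Delta_k}.
\end{equation}

\begin{theorem}[Small growth rates]\label{th:small}
Let $W$ be irreducible of rank $n$ with $\omega>1$.
\begin{itemize}
\item[(a)] If $\G$ is not a dumbbell, or if $n\le37$, then $\omega\geq\tau$, with equality exactly for $T_{2,4,5}$.
\item[(b)] If $\G$ is a dumbbell, then $\log\omega\le C/\sqrt n$ for an absolute constant $C$. In particular the growth rates accumulate at $1$.
\item[(c)] If $n\geq38$, then $\omega\geq\beta_n$, with equality exactly for $BH_n$. Moreover $\log\beta_n\sim(\log n)/(4n)$.
\end{itemize}
\end{theorem}

The polynomials $1-q^4-q^6$ and $1-q^{18}-q^{37}$, which govern $[3,5,3]$ and $T_{2,4,5}$, already appear in the table of machine computations in \cite[\S4]{Na}. We rederive both rates by hand.

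\medskip
\noindent{\bf Growth of generalized Temperley--Lieb algebras.}
By a theorem of Graham \cite{Gr}, FC elements index a basis of the generalized Temperley--Lieb algebra of $W$. The products of at most $l$ generators span a subspace of dimension $f_0+\dots+f_l$; see \cite[\S1]{Na}. For irreducible $W$ with $\omega>1$, other than $[3,5,3]$, this dimension is therefore asymptotic to $\kappa\,\omega^{l+1}/(\omega-1)$, and Theorem~\ref{th:small} identifies the algebras of slowest exponential growth.

\medskip
Section~\ref{sec:fc} gives a local test for full commutativity. Theorem~\ref{th:asymp} is proved in Section~\ref{sec:asymp} and Theorem~\ref{th:small} in Section~\ref{sec:small}. Section~\ref{sec:further} lists what remains open.

\section{Coxeter groups and fully commutative elements}\label{sec:fc}

\subsection{Heaps and windows}
Two letters are \emph{neighbors} if they are joined in $\G$. An edge which is not simple is \emph{heavy}. The reversal of a word $\bw$ is written $\bar\bw$. The \emph{heap} of $\bw$ \cite{Vi} is the set of its occurrences, with the order generated by the relations $p<p'$ for $p$ earlier than $p'$ and carrying the same letter or a neighbor. Heaps correspond to commutation classes. A heap is determined by its letter counts and its \emph{edge words}, the subwords on $\{s,t\}$ for the edges $\{s,t\}$ of $\G$. Except when lexicographic order is involved, we identify words with the same heap. A word is \emph{FC} if it is a reduced word of an FC element. Factors, order ideals and reversals of FC words are FC.

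An \emph{$s$-window} is a pair of consecutive occurrences of $s$. Its \emph{content} is the list of neighbors of $s$ occurring between them, with repetitions. The window is \emph{empty}, \emph{thin} or \emph{thick} according as the content has zero, one or more letters. A \emph{braid} on an edge with label $m<\infty$ is a sequence $p_1,\dots,p_m$ of occurrences, consecutive and alternating in the edge word, such that all the windows $(p_i,p_{i+2})$ are thin.

\begin{lemma}\label{lem:window}
A word is FC if and only if it has no empty window and no braid.
\end{lemma}

\begin{proof}
By \cite[Proposition 3.3]{St}, a word is FC if and only if its heap has no covering relation between equal letters and no convex chain of length $m_{st}\geq3$ alternating in $s$ and $t$. The former are the empty windows, and a convex alternating chain of that length is a braid. Conversely, take a braid and a saturated chain from $p_1$ to $p_m$. For $i\le m-2$ the only element covering $p_i$ is $p_{i+1}$, and dually $p_m$ covers only $p_{m-1}$. So the chain is the braid itself, which is therefore convex.
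\end{proof}

Call a thin $s$-window with content $t$ \emph{harmless} if $\{s,t\}$ is heavy and no thin $t$-window begins or ends at this occurrence of $t$. A harmless window belongs to no braid. Hence \emph{an FC word remains FC when we append letters in such a way that every new window is thick or harmless}. Most verifications below are of this kind.

Fix an integer $M\geq2$ at least as large as every finite label. A word is \emph{rich} if every letter of $S$ occurs in it at least $M$ times.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] If $\by$ is rich and $\bx\by$ and $\by\bz$ are FC, then $\bx\by\bz$ is FC.
\item[(b)] If a letter $p$ is inserted in an FC word and the new $p$-windows are thick, the result is FC.
\item[(c)] \cite[\S4]{Na} Adding vertices or edges to $\G$, or raising labels, preserves FC words and does not identify distinct heaps.
\end{itemize}
\end{lemma}

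\begin{proof}
(a) No empty window or braid can begin in $\bx$ and end in $\bz$. (b) A new braid would have the form $tpt$, with the inserted letter in the middle, and the $t$-window would have been empty before. (c) An empty window or braid for the larger graph contains one for the smaller graph, and the larger graph has fewer commutations.
\end{proof}

\subsection{Blocks and arms}
A \emph{pyramid} is a heap with a unique maximal element, its \emph{top}. Fix $c\in S$. The principal ideals of the successive occurrences of $c$ cut any heap uniquely into \emph{blocks}, followed by a remainder without $c$. A block is a pyramid whose top is its only occurrence of $c$.

Suppose that $\G$ is a tree. In a pyramid with top $c$, the last occurrence of any other letter is followed by its neighbor in the direction of $c$. A block consists of one \emph{part} in each component of $\G-c$, followed by $c$. Each part is empty or is a pyramid whose top is a neighbor of $c$.

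An \emph{arm} of length $k$ at $c=a_0$ is a component $a_1,\dots,a_k$ of $\G-c$ such that $a_0,a_1,\dots,a_k$ is a path with simple edges. In an FC word, the part of a block in the arm is a minimal coset representative in type $A$. So it equals $a_h\cdots a_1$ for some $0\le h\le k$, called the \emph{height} of the arm in that block.

\begin{lemma}[Arm rule]\label{lem:arm}
The windows of $a_1,\dots,a_k$ in a product of blocks are all thick if and only if the following holds for each $i\geq1$: between a block of height at least $i$ and a later block of height $i$ there is a block of height $i-1$. In particular, at most $k$ consecutive heights are nonzero. Any valid sequence of heights can be continued by $0,1,2,\dots,h$ with $0\le h\le k$.
\end{lemma}

\begin{proof}
An $a_i$-window ending in a block of height greater than $i$ contains $a_{i-1}$ and $a_{i+1}$. If it ends in a block of height $i$, it contains no $a_{i+1}$. It then contains one $a_{i-1}$ from the block where it begins, and one from each intermediate block of height $i-1$. The rule follows, and it forces consecutive nonzero heights to increase.
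\end{proof}

\section{Asymptotics}\label{sec:asymp}

A \emph{motif} is a nonempty word all of whose powers are FC. Theorem~\ref{th:asymp} rests on the following statement, whose proof occupies Sections~\ref{sub:turns}--\ref{sub:nobridge}.

\begin{proposition}\label{prop:turn}
Let $W$ be irreducible with $\omega>1$, and let $\bu$ be a rich motif. There are words $\bx$ such that $\bu\bx\bar\bu$ is FC. The differences between their lengths have greatest common divisor $1$, except in type $[3,5,3]$, where it divides $2$.
\end{proposition}

\subsection{The automaton}
Fix a total order on $S$. A word is \emph{normal} if it is lexicographically least in its commutation class. By \cite{AK}, this means that it has no \emph{forbidden factor} $b\bz a$, where $a<b$ and the letter $a$ neither occurs in $b\bz$ nor has a neighbor there. The language $\mathcal L$ of normal FC words is closed under factors, has $f_l$ words of length $l$, and is regular \cite[\S3]{Na}.

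Let $\mathcal A$ be the minimal automaton of $\mathcal L$ with the sink removed. Then $f_l$ counts the paths of length $l$ from the initial state, and $\omega$ is the spectral radius of $\mathcal A$. A strongly connected component is \emph{dominant} if its spectral radius is $\omega$. A \emph{loop} is the word read along a closed path. Nonempty loops are motifs.

\begin{lemma}\label{lem:strict}
Let $W$ be irreducible and $I\subsetneq S$. If $\omega(W_I)\geq1$, then $\omega(W_I)<\omega(W)$. Consequently, if $\omega\geq1$, every letter is read in every dominant component of $\mathcal A$.
\end{lemma}

\begin{proof}
We may take $I$ minimal with the given growth rate. A dominant component of the automaton of $W_I$ then uses every letter of $I$. Choose neighbors $s\in I$ and $p\notin I$, and a loop $\be$ in that component beginning with $s$, based at a state $\sigma$. For loops $\bv_i$ at $\sigma$, the word
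\[\bv_1\be p\be\;\bv_2\be p\be\cdots\bv_k\be p\be\]
is FC by Lemma~\ref{lem:basic}(b). Its heap determines the $\bv_i$. Indeed, deleting the letters $p$ leaves a normal word, and the heap records how many letters $s$ precede each $p$.

The generating function $g(q)$ of loops at $\sigma$ tends to infinity as $q$ increases to $1/\omega(W_I)$. So $q^{2|\be|+1}g(q)>1$ for some $q<1/\omega(W_I)$, and $\Wfc(q)$ diverges there.
\end{proof}

\begin{lemma}\label{lem:path}
Let $\bu$ and $\bv$ be rich loops at states $\sigma$ and $\sigma'$, both beginning with the largest letter $s$. If $\bu\bx\bv$ is FC, then $\mathcal A$ has a path of length $|\bu|+|\bx|+2|\bv|$ from $\sigma$ to $\sigma'$.
\end{lemma}

\begin{proof}
If $\by$ is rich and $\bx_1\by,\by\bx_2\in\mathcal L$, then $\bx_1\by\bx_2\in\mathcal L$. This follows from Lemma~\ref{lem:basic}(a), since no forbidden factor contains $\by$ in its interior. By minimality of $\mathcal A$, every word of $\mathcal L$ ending in $\bu$ therefore leads to $\sigma$, and every word of $\mathcal L$ ending in $\bv$ leads to $\sigma'$.

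A normal word beginning with $s$ has a unique minimal element in its heap. As $\bu$ contains every letter, the same holds for $\bu\bx\bv$. Hence the normal form $\bw$ of $\bu\bx\bv$ begins with $s$. A concatenation of normal words beginning with $s$ is normal, because a forbidden factor that crosses a junction would have a forbidden suffix starting at the last junction crossed. So $\bu\bw\bv$ is normal. It has the heap of $\bu\bu\bx\bv\bv$, which is FC by Lemma~\ref{lem:basic}(a). Thus $\bw\bv$ labels the required path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asymp}]
Suppose that a path leads from a dominant component to a dominant component. By Lemma~\ref{lem:strict} they contain rich loops $\bu$ and $\bv$ beginning with $s$, and some word $\bu\bx\bv$ is FC. Proposition~\ref{prop:turn}, applied to $\bv$ and $\bar\bu$, gives FC words $\bv\bx_1\bar\bv$ and $\bar\bu\bx_2\bu$. The reversal $\bar\bv\bar\bx\bar\bu$ is also FC. By Lemma~\ref{lem:basic}(a), so is
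\[\bv\,\bx_1\,\bar\bv\,\bar\bx\,\bar\bu\,\bx_2\,\bu .\]
Lemma~\ref{lem:path} now gives a path back, and the two components coincide.

Next fix $\bx_2$ and let $\bx$ vary among the words with $\bu\bx\bar\bu$ FC. Lemma~\ref{lem:path}, applied to $\bu\bx\bar\bu\bx_2\bu$, gives closed paths of length $|\bx|$ plus a constant. So every dominant component has period $1$, or period dividing $2$ in type $[3,5,3]$.

Decompose paths according to the components they visit. At most one of these is dominant. By the Perron--Frobenius theorem \cite[Chapter 4]{LM}, the poles of $\Wfc(q)$ of modulus $1/\omega$ are simple. The only one is $1/\omega$, apart from possibly $-1/\omega$ in type $[3,5,3]$. This gives the expansions of $f_l$, and the inequality $f_l\geq\omega^l$ gives $\kappa\geq1$, respectively $\kappa-|\kappa'|\geq1$. In the aperiodic case $\omega$ is the spectral radius of a primitive integer matrix, hence a Perron number.

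In type $[3,5,3]$ we show in Section~\ref{sub:nobridge} that $\omega^6=\omega^2+1$. Then $\omega^2$ has degree $3$. If $-\omega$ were not a conjugate of $\omega$, we would have $z^6-z^2-1=(z^3+bz)^2-(az^2+c)^2$ with integers $a,b,c$. This gives $a^2=2b$ and $b^2-2ac=-1$, which is impossible by parity. So $\omega$ is not Perron. Since $\Wfc(q)$ has rational coefficients, $-1/\omega$ is a pole and $\kappa'\neq0$.
\end{proof}

\subsection{Turns}\label{sub:turns}
From now on $W$ and $\bu$ are as in Proposition~\ref{prop:turn}. We say that $\bu$ \emph{leads to} a motif $\be$ if there is a word $\bx$ such that $\bu^{n+1}\bx\be^l$ is FC for all $l$. An occurrence in a high power of $\bu$ is \emph{late} if it lies above all of the prefix $\bu^{n+1}$ and is far from the end. Since $\G$ is connected, late occurrences of all letters exist.

A \emph{turn} of $\be$ is a word $\by$ such that $\be^l\by\bar\be^{\,l}$ is FC for all $l$, and each letter of $\by$ occurs in $\be$ or has a neighbor in $\be$. If $\be$ has a turn, let $d(\be)$ be the greatest common divisor of the differences between lengths of turns. If $\by$ is a turn, so is $\be\by$. Hence $d(\be)$ divides $|\be|$. If $\be$ omits some letter, it omits a letter $p$ with a neighbor in $\be$, and $p\be^2\by$ is a turn by Lemma~\ref{lem:basic}(b). So
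\begin{equation}\label{eq:omit}
d(\be)=1\quad\text{whenever $\be$ has a turn and omits a letter.}
\end{equation}

\begin{lemma}\label{lem:mirror}
If $\bu$ leads to $\be$, there is a word $\bv$ beginning with $\bu$ such that $\bv\be^M\by\bar\be^M\bar\bv$ is FC for every turn $\by$ of $\be$.
\end{lemma}

\begin{proof}
In the FC word $\bu^{n+1}\bx\be^M$, keep only the ideal generated by the last factor $\be^M$. The first copy of $\bu$ survives, and we obtain an FC word $\bv\be^M$. An empty window or braid in $\bv\be^M\by\bar\be^M\bar\bv$ must then span all of $\be^M$ or all of $\bar\be^M$. It involves no letter of $\be$, by the choice of $M$. So one of its windows, which is empty or thin, spans that factor.

Let $p$ be the letter of this window. If $p$ has a neighbor in $\be$, the window is thick. Otherwise $p$ does not occur in $\by$, and the window runs from the last $p$ of $\bv$ to the first $p$ of $\bar\bv$. The former lies below an element of $\be^M$, so it is followed in $\bv$ by a neighbor. By symmetry the window is again thick, a contradiction.
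\end{proof}

It remains to show that \emph{$\bu$ leads to a motif $\be$ which has a turn and satisfies $d(\be)=1$}, or $d(\be)\mid2$ in type $[3,5,3]$. There are three cases.

\subsection{Graphs with a cycle}\label{sub:cycle}
Let $z_0,\dots,z_{k-1}$ be a shortest cycle of $\G$. Since $W$ is not affine, we may assume that the edge $\{z_{k-1},z_0\}$ is heavy, or that $z_0$ has a neighbor $p$ off the cycle. For $1\le i\le k-1$ put
\[\bc_i=z_iz_{i-1}\cdots z_1\;z_{i+1}\cdots z_{k-1}\;z_0 .\]

List the letters of the cycle in the order of their last occurrences in $\bu$, and append powers of this word to $\bu^{n+1}$. Each new window contains both neighbors on the cycle, so is thick. The blocks at $z_0$ are eventually all equal, and contain each letter of the cycle once. An acyclic orientation of a cycle with one sink has one source, so this block is some $\bc_i$. Thus $\bu$ leads to $\bc_i$.

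Let $i\geq2$. After $\bc_i^2$ append $z_i\cdots z_{k-1}z_0$ in the heavy case, or $z_i\cdots z_{k-1}pz_0$ in the other case, and then powers of $\bc_{i-1}$. Each new window of a letter $z_h$ contains both of its neighbors on the cycle, except the first one of $z_0$. That window is harmless or thick, and a new $p$-window is thick. By induction $\bu$ leads to
\[\be=\bc_1=z_1\cdots z_{k-1}z_0 .\]

If $p$ exists, then $z_1p$ is a turn and \eqref{eq:omit} applies. In the heavy case put
\[\by=z_1\cdots z_{k-1}z_0z_{k-1}\cdots z_1,\qquad \by'=z_{k-1}z_1,\qquad \bg=z_{k-1}\cdots z_1z_0\,z_{k-1}z_0 .\]
In $\be^l\by\bar\be^{\,l}$, $\be^l\by'\bar\be^{\,l}$ and $\be^l\bg\be^l$, the only windows that are not thick have the form $z_{k-1}z_0z_{k-1}$ or $z_0z_{k-1}z_0$, and they are harmless. So $\by$, $\by'$ and $\bg\be\by$ are turns. Hence $d(\be)$ divides $k$, $k+2$ and $2k-3$, and equals $1$.

\subsection{Trees with a bridge}\label{sub:bridge}
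A \emph{bridge} in a tree is a path $x_1,\dots,x_j$, with $j\geq1$, together with two disjoint sets $P,Q$ of vertices off the path. The set $P$ consists either of two neighbors of $x_1$, or of one neighbor joined to $x_1$ by a heavy edge. The same is required of $Q$ at $x_j$. We also write $P$ and $Q$ for the products of their letters.

Choose a bridge with $j$ minimal, and then $|P|+|Q|$ minimal. Then:
\begin{itemize}
\item[(i)] all its edges are simple, except those leading to a singleton $P$ or $Q$;
\item[(ii)] if $j\geq2$, no $x_i$ has a neighbor outside the bridge.
\end{itemize}
Indeed a violation produces a smaller bridge. Since $W$ is not affine, either some vertex lies outside the bridge, or one of its heavy edges has label at least $5$.

Put $X_0=P$, $X_i=\{x_i\}$ and $X_{j+1}=Q$. An $x_i$-window is \emph{one-sided} if its content misses $X_{i-1}$ or misses $X_{i+1}$. The two motifs used below are the zigzag and alternating heaps of \cite{BJN}.

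\smallskip
\emph{Case 1: some FC pyramid begins with $\bu^{n+1}$, has top $x_i$, and its last $x_i$-window is one-sided.} By symmetry suppose that this window misses $X_{i-1}$. Append $x_{i-1}\cdots x_1$ and then powers of
\begin{equation}\label{eq:zigzag}
\be=P\,x_1\cdots x_j\,Q\,x_j\cdots x_1 .
\end{equation}
In the pyramid, the last occurrence of each letter other than $x_i$ is followed by its neighbor towards $x_i$, and the letters of $X_{i-1}$ are followed by two $x_i$. So all new windows are thick, except $x_1Px_1$ and $x_jQx_j$ for singletons $P$ or $Q$, which are harmless. Thus $\bu$ leads to $\be$, and $P$ is a turn.

If $\be$ omits a letter, we are done by \eqref{eq:omit}. Otherwise we may assume that $Q=\{t\}$ with label at least $5$. Insert $t$ between two copies of $\be$. This creates two thin $t$-windows, separated by a thick $x_j$-window and flanked by thick $t$-windows. There are at most two successive thin windows along this edge, so there is no braid. Hence $d(\be)=1$. The same argument shows that
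\begin{equation}\label{eq:optional}
\text{all products of $\be$ and $\be t\be$ are FC.}
\end{equation}

\smallskip
\emph{Case 2: there is no such pyramid.} Taking principal ideals of late occurrences, we see that no power of $\bu$ has a one-sided window. In particular all $x_i$-windows are thick. If $Q=\{t\}$ had label at least $5$, we could append $tx_j$ to the principal ideal of a late $x_j$. This creates at most two thin windows, preceded by a thick one, and puts us in Case~1. The same holds for $P$. So some vertex lies outside the bridge.

In a power of $\bu$ the edge words along the path alternate. We can therefore give the occurrences of the $x_i$ integer \emph{levels}, with those of $x_i$ forming a progression of step $2$ congruent to $i$, so that successive occurrences in these edge words have successive levels. As $\G$ is a tree, levels increase along the order of the heap.

Fix a late level $h$. Take the ideal generated by the occurrences of level at most $h$, by one occurrence from $P$ in the $x_1$-window crossing this cut, and by one occurrence from $Q$ in the $x_j$-window crossing it. This ideal contains no occurrence of level greater than $h$. If $P$ is a pair, its other letter does not occur above the last $x_1$, and likewise for $Q$.

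Continue with \emph{layers} $g=h+1,h+2,\dots$. Layer $g$ has one letter from each $X_i$ with $i\equiv g\pmod2$, for $0\le i\le j+1$, and the two letters of a pair are used alternately. The two occurrences already chosen count as the letters from $P$ and $Q$ in layer $h$ or $h+1$. The new windows of the $x_i$ and of the letters of a pair are thick. Those of a singleton are thick or harmless. So $\bu$ leads to the motif $\be$ made of four successive layers.

To get a turn, reflect the sequence of layers about one of them. The result is FC provided that the central layer meets each of $P,Q$ that is a pair. Such a layer exists unless both are pairs and $j$ is even. In that case (ii) gives a vertex $p$ outside the bridge with a neighbor $a\in P\cup Q$, say $a\in P$. Reflect about a layer which follows a layer containing $a$, and add $p$ to it. This layer meets $Q$, and the central $a$-window contains $x_1$ and $p$, so we again have a turn. Finally $d(\be)=1$ by \eqref{eq:omit}.

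\subsection{Trees without a bridge}\label{sub:nobridge}
A tree without a bridge is a path with at most one heavy edge, or is some $T_{a,b,c}$. In both situations a heap is described by a sequence of heights indexed by \emph{times}. The \emph{schedule} of a heap records which heights are zero.

The \emph{standard heap} of a schedule gives the heights $1,2,3,\dots$ to each run of nonzero heights of an arm. In it, $a_{i+1}$ occurs once in each $a_i$-window lying within such a run, and nowhere else. So reversing the schedule reverses the standard heap.

Suppose that a two-sided schedule is symmetric about some time and periodic in the far past, and that its standard heap is FC. This heap has an ideal $\cdots\be\be\be$, whose mirror image $\bar\be\bar\be\bar\be\cdots$ is a filter. If we cut early enough, the two are disjoint, and what lies between them is a word $\by$ with all $\be^l\by\bar\be^{\,l}$ FC. This is how we obtain turns. To lead $\bu$ to $\be$, we let each arm follow a high power of $\bu$ until some late time, give it a zero, and then use standard heights. Lemma~\ref{lem:arm} allows this.

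\smallskip
\emph{Three arms.} Let the arms at the center have lengths $k_1\le k_2\le k_3$. A product of blocks is FC if and only if the arm rule holds and at most one arm is zero at each time after the first. (This is a form of pinwheel scheduling \cite{Ho}.) We write a schedule as the sequence of arms that are zero. Since $W$ is not in Nadeau's list, there are two cases.

Suppose that $k_1\geq2$ and $k_3\geq3$. After a late time $i$, order the arms by their next zero. These zeros occur at distinct times, so the $r$th arm can follow the given heap up to time $i+r-1$, and we give it a zero at time $i+r$. Repeating these zeros with period $3$ leads to a motif of length $12$, with schedule $(\alpha\beta3)^\infty$ where $\{\alpha,\beta\}=\{1,2\}$. As $k_3\geq3$, the symmetric schedule
\[\cdots\alpha\beta3\,\alpha\beta3\;\alpha\beta\alpha\;3\beta\alpha\,3\beta\alpha\cdots\]
gives a turn.

Suppose that $k_1=1$, $k_2\geq3$ and $k_3\geq4$. Take a late time $i$ at which arm $1$ is zero. It is zero again at time $i+1$ or $i+2$, so some other arm $\gamma$ is nonzero at both of these times. With $\beta$ the remaining arm, continue by $(\beta1\gamma1)^\infty$. This schedule is symmetric, and its motif has length $18$.

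In both cases the motif omits a letter, and \eqref{eq:omit} applies.

\smallskip
\emph{One heavy edge.} Let the edge be $\{a_0,b_0\}$ with label $m$, and let the arms at $a_0$ and $b_0$ have lengths $0\le k_a\le k_b$. An $a_0$-window contains at most one $a_1$, so it contains $b_0$, and symmetrically. Thus $a_0$ and $b_0$ alternate. Their occurrences are our times, and each carries the height of its own arm. A window of $a_0$ or $b_0$ is thin exactly when the height at its end is zero. So the FC condition consists of the arm rule and the absence of $m-2$ successive thin windows. We write a schedule as a word in $0$ and $1$, where $1$ stands for a nonzero height. Outside Nadeau's list there are three cases.
\begin{itemize}
\item $m=4$, $k_a\geq2$, $k_b\geq3$. A late $0$ is followed by $1$. Continue so as to obtain $(011)^\infty$. The motif has length $12$.
\item $m=5$, $k_a\geq1$. From a late $1$ continue so as to obtain $(100)^\infty$. The motif, which covers six times, has length $8$.
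\item $m\geq6$, $k_b\geq1$, and $m\geq8$ if $(k_a,k_b)=(0,1)$. From a late $1$ of the arm at $b_0$ continue so as to obtain $(1000)^\infty$. The motif has length $5$.
\end{itemize}
Each of these schedules is symmetric about a time, so turns exist. The motif omits a letter, except in types $[3,m]$ with $m\geq8$ and $[3,5,3]$. In type $[3,m]$, replacing one $1000$ by $100000$ lengthens a turn by $2$, so $d(\be)=1$. In type $[3,5,3]$, inserting $1100$ lengthens a turn by $6$, so $d(\be)$ divides $2$. This completes the proof of Proposition~\ref{prop:turn}.

\smallskip
In type $[3,5,3]$ all heights are $0$ or $1$, and the conditions forbid exactly the factors $101$, $111$ and $000$. Away from its ends, a schedule is therefore an arbitrary concatenation of $100$ and $1100$. These contribute $4$ and $6$ letters. Hence $\omega^{-4}+\omega^{-6}=1$, as used above.

\section{Small growth rates}\label{sec:small}

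Call a set $\mathcal C$ of words a \emph{code} if all its concatenations are FC and have distinct heaps. If $\sum_{\bw\in\mathcal C}q^{|\bw|}$ is at least $1$, then $\omega\geq1/q$. If it exceeds $1$, then $\omega>1/q$.

Define $\lambda_L>1$ by $\lambda_L^{-L}+\lambda_L^{-2L-1}=1$. It decreases with $L$, and $\lambda_{18}=\tau$. If a motif $\be$ omits a letter $p$ that has a neighbor in $\be$, then $\{\be,\be p\be\}$ is a code by Lemma~\ref{lem:basic}(b). So $\omega\geq\lambda_{|\be|}$ whenever $\be$ omits a letter.

\subsection{The gap outside the dumbbells}

\begin{proposition}\label{prop:gap}
One has $\omega(T_{2,4,5})=\tau$. Any other irreducible $W$ with $1<\omega\le\tau$ is a dumbbell with $j\geq7$.
\end{proposition}

\begin{proof}
In $T_{2,4,5}$ the arms have lengths $1,3,4$. Away from the ends of a schedule, a zero of arm $3$ at time $i$ forces zeros of arm $1$ at $i\pm1$, and then zeros of arm $2$ at $i\pm2$. The next zero of arm $3$ cannot be at $i+3$, where arm $1$ is zero, nor at $i+5$, which would make arm $2$ zero at $i+3$. So the schedule is $(1213)^\infty$. By the arm rule, arm $2$ has heights $1,2,3$ in each run, and arm $3$ has heights $1,2,3$ or $1,2,4$, the latter never twice in a row. Thus $\omega=\lambda_{18}$.

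\emph{Trees without a bridge.} The motifs of Section~\ref{sub:nobridge} have length at most $12$, except when $\G$ contains $T_{2,4,5}$, where Lemma~\ref{lem:strict} applies. In types $[3,m]$ and $[3,5,3]$ we found codes with lengths $5,7$ and $8,6$. So $\omega>\tau$ unless $\G=T_{2,4,5}$.

\emph{Graphs with a cycle.} Keep the notation of Section~\ref{sub:cycle}. If $k\le17$, use the code $\{\be,\be p\be\}$ or $\{\be,\bg\be\}$. The second is a code because no two adjacent letters commute in its products. The lengths are at most $17$ and $36$, so $\omega>\tau$. If $k\geq18$, then $T_{2,4,5}$ or $[3,3,4,3,3,3]$ embeds in a proper parabolic subgraph. Lemmas~\ref{lem:basic}(c) and~\ref{lem:strict} give $\omega>\tau$.

\emph{Trees with a bridge.} Take a minimal bridge. The motif \eqref{eq:zigzag} has length at most $2j+4$. Using an omitted letter or \eqref{eq:optional}, we get $\omega\geq\lambda_{2j+4}$. So $\omega\le\tau$ forces $j\geq7$.

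Let $\Lambda$ be the subtree formed by $x_5$ and the vertices at distance at most $3$ from $x_1$. Its paths have at most $8$ vertices, so it has no bridge, by minimality of $j$. If $\omega(\Lambda)>1$, then $\omega(\Lambda)\geq\tau$ by the above, and $\omega>\tau$ by Lemma~\ref{lem:strict}. So $\Lambda$ is in Nadeau's list. It has a heavy edge or a branching at $x_1$, and the arm $x_2,\dots,x_5$. Hence it has type $B_6$, $H_6$, $F_7$, $D_7$ or $E_8$. In each case $x_4$ is its only vertex at distance $3$ from $x_1$. So what is attached to $x_1$ in $\G$ is one of the five ends. The same holds at $x_j$, and (i) and (ii) show that $\G$ is a dumbbell.
\end{proof}

\subsection{Proof of Theorem~\ref{th:small}(b)}
We may assume that $j\geq7$. Consider an FC word of length $l$, and let $\nu_i$ be the number of occurrences of $x_i$. All implied constants are absolute.

Call an $x_1$-window \emph{long} if it contains at least two $x_2$. It then contains an $x_2$-window without $x_1$, hence two $x_3$, and so on up to $x_j$. So there are at most $l/j$ long windows.

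We claim that an $x_1$-window without $x_2$, other than the first and the last, is adjacent to a long one. Note that an $x_1$-window contains each of the end letters $u,v$ at most once. If the claim fails, both adjacent windows contain a neighbor of $x_1$ from the end.
\begin{itemize}
\item For the ends $B$ and $H$ we get three successive thin windows, hence a braid.
\item For the end $F$, the two $u$-windows involved must both contain $u'$. This gives the braid $u'uu'$.
\item For the ends $D$ and $E$, the middle window contains both $u$ and $v$. The adjacent ones cannot contain $v$, so all three contain $u$, against the arm rule.
\end{itemize}
This proves the claim. It gives $\nu_1-\nu_2\le2l/j+3$, and likewise $\nu_j-\nu_{j-1}\le2l/j+3$.

For $1<i<j$, define the \emph{excess} of an $x_i$-window as the size of its content minus $2$. The excesses of the $x_i$-windows are nonnegative, with sum at most $\nu_{i-1}+\nu_{i+1}-2\nu_i+2$. Summing over $i$, the total excess is $O(l/j+j)$. Partial sums show that $\nu_i-\nu_{i+1}\le\delta:=2l/j+2j+3$ for all $i$.

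Put $k=\lfloor\sqrt j\rfloor$. One of $\nu_2,\dots,\nu_{k+1}$ is at most $l/k$. Hence
\[\nu_1,\nu_2\le l/k+k\delta=O(l/\sqrt j+j^2),\]
and the same holds for $\nu_j$. Each letter of an end occurs at most twice more often than the vertex carrying it, that is, at most $\nu_1+2$ or $\nu_j+2$ times. So, for fixed $j$, there are $\exp(O(l/\sqrt j)+o(l))$ possibilities for the edge words of the two ends and of $\{x_1,x_2\}$.

The edge word of $\{x_i,x_{i+1}\}$ is determined by that of $\{x_{i-1},x_i\}$, the excesses of the $x_i$-windows, and the numbers of letters $x_{i+1}$ before the first and after the last $x_i$. These last numbers contribute a factor polynomial in $l$. The list of all excesses has at most $l$ terms and sum $O(l/j+j)$, so it has $\exp(O(l\log j/j)+o(l))$ possibilities. Therefore $\log\omega=O(j^{-1/2})$, and $j\geq n-6$ concludes the proof. \qed

\subsection{Codes for the dumbbells}
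Put $c=x_j$ and use blocks at $c$. Each block has a \emph{left part}, on the side of $x_1$, and a \emph{right part}, in the end at $c$. Suppose that the left end is $B$, with vertex $t$, or $D$, with vertices $a,b$. Accordingly let $P=t$ or $P=ab$. Put
\[Z=x_{j-1}\cdots x_1\,P\,x_1\cdots x_{j-1},\qquad Y_h=x_{j-h}\cdots x_{j-1}\quad(1\le h\le j-1).\]
Let $Z_i$ be $Z$ without its first $i$ letters. Call the block $Zc$ \emph{plain}. Every code word below is a product of blocks of which the first, and no other, is plain. Distinct concatenations therefore have distinct heaps.

\begin{proposition}\label{prop:BH}
One has $\omega(BH_n)=\beta_n$, while $\omega(DH_n)$ and $\omega(HH_n)$ exceed $\beta_n$.
\end{proposition}

\begin{proof}
In $BH_n$ we have $j=n-2$. Put $Y_j=tY_{j-1}$. A left part is a minimal coset representative for $B_j/B_{j-1}$, so it is a suffix of $Z$. It is thus empty, or some $Y_h$ with $h\le j$, or some $Z_i$ with $i\le j-2$. A right part is empty or equal to $u$. We use three observations.
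\begin{enumerate}
\item After a left part containing $x_i$, no left part can begin with $x_i$ until a further $x_{i+1}$ has occurred, beyond the one that follows $x_i$ in that block. Otherwise the $x_i$-window is thin.
\item After a left part $Z_i$, no left part can begin with $t$ until a further $x_1$ has occurred. Otherwise $x_1tx_1t$ is a braid.
\item A block without $u$, other than the first block, is plain. A block $uc$, other than the first two and the last, is adjacent to a plain block, since otherwise $ucucu$ is a braid. Two blocks $uc$ cannot directly follow a plain block, since $cucuc$ would be a braid.
\end{enumerate}

By (1) and (2), a plain block is followed by $uc$, and is preceded by an empty left part. It follows that the word running from one plain block up to the next is either $Zc\cdot uc$ or
\[Zc\cdot uc\cdot(V_1uc)\cdots(V_kuc)\cdot uc,\]
where $V_1,\dots,V_k$ is one of the sequences in this table, in which $L=2n-2$.
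\[
\begin{array}{lll}
\text{sequence}&\text{range}&\text{length of the word}\\ \hline
Y_1,\dots,Y_i&1\le i\le j-1&L-1+\Delta_{i+2}\\
Y_1,\dots,Y_{j-1},\text{ then $r$ times }Y_j&r\geq1&L-1+\Delta_n+(r-1)n\\
Y_1,\dots,Y_i,Z_i&0\le i\le j-2&2L+\Delta_{i+1}
\end{array}
\]
The word $Zc\cdot uc$ has length $L$. Conversely, all concatenations of these words are FC. The thin windows on the edge $\{t,x_1\}$ are harmless, at most two thin windows follow each other on the edge $\{c,u\}$, and all other windows are thick. So we have a code, with generating function $G_n(q)$.

By (1) and (2), the lengths in a run of nonempty left parts increase strictly, except that $Y_j$ may repeat. By (3), there are boundedly many such runs before the first plain block and after the last one. The remainder without $c$ lies in a finite parabolic subgroup. These portions of the heap contribute only polynomial factors, so $\omega(BH_n)=\beta_n$.

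In $DH_n$ we have $j=n-3$. Use the same words, with two changes. The run $Y_1,\dots,Y_{j-1}$ is continued by $aY_{j-1},bY_{j-1},aY_{j-1},\dots$, and $Z_i$ is allowed for $i\le j-1$. All windows on the left are now thick. We get a code in bijection with that of $BH_n$, each word being shorter than its counterpart.

In $HH_n$ we may add the word $Zc\cdot uc\cdot tZc\cdot uc$ to the code of $BH_n$, by the argument for \eqref{eq:optional}.
\end{proof}

The other nine families have an end $F$ or $E$. Let $N_r$ be the number of compositions of $r$ with parts in $\{2,3,4\}$, so that
\[N_0,\dots,N_{15}=1,0,1,1,2,2,4,5,8,11,17,24,36,52,77,112 .\]
Put $\ell_r=\Delta_{r+5}-1+\lfloor r/2\rfloor$.

\begin{lemma}\label{lem:FE}
A dumbbell of rank $n$ with an end $F$ or $E$ has a code whose generating function, for $0<q<1$, is at least
\[q^{L}\Bigl(1+\sum_{r=0}^{j-4}N_rq^{\ell_r}\Bigr),\qquad L=\min(2n-2,\,2j+8).\]
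\end{lemma}

\begin{proof}
Place this end at $c$. By Lemma~\ref{lem:basic}(c) we may reduce the other end to $B$ or $D$. The rank becomes $n'\le\min(n,j+5)$. The first code word is $Zc\cdot uc$ for $F$, and $Zc\cdot vuc$ for $E$. Its length is at most $2n'-2$.

For each composition of $r\le j-4$ as above, put $i=r+3$ and form the word
\[Zc\cdot R_0c\cdot(Y_1R_1c)\cdots(Y_iR_ic)\cdot R_{i+1}c .\]
With $U=u'u$, the right parts $R_0,\dots,R_{i+1}$ are as follows.
\begin{itemize}
\item For $F$: first $u,U,u,u,U$; then $(u,U)$, $(u,u,U)$ or $(u,u,u,U)$ for each part $2$, $3$ or $4$.
\item For $E$: first $vu,U,v$; then $(u,v)$, $(u,U,v)$ or $(u,v,U,v)$ for each part $2$, $3$ or $4$; finally $u,vU$.
\end{itemize}

On the left, the windows are thick or harmless as before. For $F$, two letters $u'$ are always separated by two letters $u$. Each thin $c$-window has thick $u$-windows on both sides, so all thin windows are harmless. For $E$, all $c$-windows are thick and both arms obey the arm rule. So these words form a code. Counting letters, the word above has length at most $2n'-3+\Delta_{i+2}$ plus the number of parts. This is at most $2n'-2+\ell_r$.
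\end{proof}

\subsection{Proof of Theorem~\ref{th:small}(a) and (c)}
By Proposition~\ref{prop:gap} we need only consider dumbbells with $j\geq7$, hence $n\geq9$. Put $\eta=q^{2n-2}$ and write \eqref{eq:G} as $G_n=\eta\,\Phi_n+\eta^2\Psi_n$, where
\[\Phi_n=1+\sum_{k=3}^{n-1}q^{\Delta_k-1}+\frac{q^{\Delta_n-1}}{1-q^n},\qquad\Psi_n=\sum_{k=1}^{n-3}q^{\Delta_k}.\]
At $q=1/\tau=0.974012\ldots$, direct evaluation gives
\begin{gather*}
q^{34}>0.40,\qquad q^{42}>0.33,\qquad q^{72}>0.15,\qquad q^{74}<0.1425,\\
\Phi_n>4\ \ (n\geq9),\qquad 5.97<\Phi_n<5.99\ \text{ and }\ 6.7<\Psi_n<6.76\ \ (n\geq23),\\
\sum_{r=0}^{3}N_rq^{\ell_r}>1.55,\qquad\sum_{r=0}^{10}N_rq^{\ell_r}>5.8,\qquad\sum_{r=4}^{15}(N_r-1)q^{\ell_r}>5.5 .
\end{gather*}
It follows that $G_n(1/\tau)>1$ for $9\le n\le37$, and that $G_n(1/\tau)<1$ for $n\geq38$. So $\beta_n>\tau$ in the first range and $\beta_n<\tau$ in the second.

Let $n\le37$. Proposition~\ref{prop:BH} gives $\omega>\tau$ for $BH$, $DH$ and $HH$. For the other families, the bound of Lemma~\ref{lem:FE} at $q=1/\tau$ exceeds $0.40\cdot2.55>1$ if $j\le13$. It exceeds $0.15\cdot6.8>1$ if $j\geq14$. This proves (a).

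Let $n\geq38$ and $q=1/\beta_n>1/\tau$. Then $\Phi_n>5$, so $\eta<1/5$. Since $\Psi_n\le\Phi_n+1$, the equation $G_n(q)=1$ gives
\begin{equation}\label{eq:eta}
\Phi_n\le1/\eta<\Phi_n+1.2 .
\end{equation}
We compare $\Phi_n$ with $\Sigma=1+\sum_{r=0}^{j-4}N_rq^{\ell_r}$, where $j-4\geq n-10$.

For $r=0$ and $2\le r\le n-10$ we have $N_r\geq1$ and $\ell_r\le\Delta_{r+6}-1$. So one copy of $q^{\ell_r}$ dominates the term $k=r+6$ of $\Phi_n$. The terms $k=3,4,5,7$ of $\Phi_n$ add up to less than $4$. We have $q^n<1/2$ and $\Delta_{n-3}-1\geq8(2n-2)$, so the terms with $k\geq n-3$ and the final fraction add up to at most $5\eta^8<0.1$. The unused copies in $\Sigma$ add up to more than $5.5$, as their sum increases with $q$. Hence
\[\Sigma>\Phi_n+1.4>1/\eta .\]
By Lemma~\ref{lem:FE}, every dumbbell of rank $n$ with an end $F$ or $E$ has $\omega>\beta_n$. With Propositions~\ref{prop:gap} and~\ref{prop:BH}, this shows that $BH_n$ is the unique minimizer.

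Finally write $\beta_n=e^{\varepsilon}$. Part (b) gives $\varepsilon\to0$, and $\eta<1/5$ gives $\varepsilon>1/(2n)$. Comparison with a Gaussian integral then yields $\Phi_n\sim\sqrt{\pi/(2\varepsilon)}$. By \eqref{eq:eta},
\[(2n-2)\,\varepsilon=\tfrac12\log(1/\varepsilon)+O(1),\]
whence $\varepsilon\sim(\log n)/(4n)$. \qed

\section{Further work}\label{sec:further}

Theorem~\ref{th:small} gives the least growth rate above $1$ in each rank $n\geq38$, and among all ranks up to $n$ when $9\le n\le37$. We have not determined the minimum in each individual rank below $38$, apart from rank $9$.

By Theorem~\ref{th:small}, only finitely many growth rates lie in $(1+\varepsilon,\tau]$ for any $\varepsilon>0$. It would be interesting to find the least accumulation point greater than $1$.

Proposition~\ref{prop:turn} is a uniform statement, but our proof distinguishes cases and uses Nadeau's list. A proof in terms of roots might also give the conceptual explanation of periodicity asked for in \cite{BJN,Na}.

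\end{document}
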